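\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\Col}{Col}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\arm}{\mathsf a}
\newcommand{\leg}{\mathsf l}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\allowdisplaybreaks

\title{Dynamical Correlation Functions of the ${\rm SU}(K)$\\
Calogero--Sutherland and Haldane--Shastry Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
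We prove explicit integral formulas for the thermodynamic limit of the hole propagator and of the dynamical charge and spin structure factors of the ${\rm SU}(K)$ Calogero--Sutherland model, for every $K$ and every positive rational coupling. At integer coupling this establishes the conjecture of Kato, Yamamoto and Arikawa. The proof is a scaling limit of the norm formula for Uglov polynomials. We also obtain the dynamical spin correlation function of the ${\rm SU}(R)$ Haldane--Shastry chain for every $R$, which had been derived for $R\le4$ and conjectured in general.
\end{abstract}

\section{Introduction}

The Haldane--Shastry chain \cite{Hal,Sh} and the Calogero--Sutherland gas are among the few interacting quantum systems whose ground state dynamics can be computed at all momenta and frequencies. The first results were obtained at special couplings by Simons, Lee and Altshuler \cite{SLA} and by Haldane and Zirnbauer \cite{HZ}. The spinless gas at arbitrary rational coupling was then solved with Jack polynomials, see Ha \cite{Ha} and Lesage, Pasquier and Serban \cite{LPS}.

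We recall the result for the chain. Let $L$ be a multiple of $R\ge2$. Let $\Pi_{ij}$ exchange two factors of $(\mathbb C^R)^{\otimes L}$, and let $E_j^{\alpha\alpha'}$ be the matrix units at site $j$. The ${\rm SU}(R)$ chain \cite{HH,Kaw} has the Hamiltonian
\[
H=\frac{\pi^2}{L^2}\sum_{i<j}\frac{\Pi_{ij}}{\sin^2(\pi(i-j)/L)}
\]
and a singlet ground state $\Omega$, which we normalize. For $\alpha\ne\alpha'$ put
\[
\mathcal G_L(j,\mathsf t)=\big\langle\Omega,\ {\rm e}^{\ii\mathsf tH}E_j^{\alpha\alpha'}{\rm e}^{-\ii\mathsf tH}E_0^{\alpha'\alpha}\,\Omega\big\rangle .
\]
For $R=2$ the Haldane--Zirnbauer formula can be written as
\[
\lim_{L\to\infty}\mathcal G_L(j,\mathsf t)=\frac18\int_{[0,1]^2}
\frac{|y_1-y_2|}{\sqrt{y_1(1-y_1)y_2(1-y_2)}}\prod_{k=1}^2{\rm e}^{\ii\pi jy_k-\ii\pi^2\mathsf t\,y_k(1-y_k)}\,\dd y_k .
\]
One of our results (Theorem~\ref{thm:HS}) is that, for every $R$,
\begin{equation}\label{eq:HS}
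\begin{split}
\lim_{L\to\infty}\mathcal G_L(j,\mathsf t)=\frac{\Gamma(1-1/R)^R}{2R(2\pi)^{R-1}}\int_{[0,1]^R}&(y_1-y_2)^2\prod_{k<k'}|y_k-y_{k'}|^{-2/R}\\
&\times\prod_{k=1}^R\frac{{\rm e}^{2\pi\ii(jy_k-\pi\mathsf t\,y_k(1-y_k))/R}}{(y_k(1-y_k))^{1/R}}\,\dd y_k .
\end{split}
\end{equation}
Yamamoto, Saiga, Arikawa and Kuramoto \cite{YSAK1,YSAK2} derived this $R$-spinon integral for $R=2,3,4$ and expected it to hold for all $R$. Their derivation runs through a list of types of partitions, of which there are $3$, $25$ and $252$ in these three cases.

We deduce \eqref{eq:HS} from a result on the ${\rm SU}(K)$ gas with coupling $\lambda$. In 1997 Kato, Yamamoto and Arikawa \cite{KYA} conjectured that for integer $\lambda$ its density correlation function is an explicit integral over one quasi-particle and $K\lambda+1$ coloured quasi-holes, see \eqref{eq:KYAc} below. They proposed that the hole propagator is built by the same rules. For $K=2$ the hole propagator was computed in \cite{Kato,KY,NK}. Still for $K=2$, Uglov \cite{U} found the charge and spin correlations at finite size, and Yamamoto and Arikawa \cite{YA} took their limit. For $K\ge3$ a finite size formula for the spin correlation is given in \cite{YSAK2}, but to our knowledge the conjecture has remained open.

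We prove it, and extend it to all rational $\lambda>0$ and to the spin correlation, with explicit constants (Theorem~\ref{thm:main}). This is the ${\rm SU}(K)$ version of Ha's theorem. We also evaluate the Selberg-type integral which normalizes the conjecture (Corollary~\ref{cor:KYA}).

We use Uglov's description \cite{U} of the eigenfunctions as limits of Macdonald polynomials at a root of unity, and the general plan of the scaling limit goes back to \cite{Ha,LPS}. Two further points make the argument uniform in $K$. First, the selection rules depend only on the $K$-core of a partition, so no list of types is needed. Second, the weights satisfy a two-sided estimate which holds even where excitations collide, and this justifies the passage from sums to singular integrals.

Section~\ref{sec:U} defines the model and recalls Uglov polynomials. Section~\ref{sec:FF} gives the form factors at finite size, and Section~\ref{sec:QP} introduces coloured coordinates for the partitions that occur. In Section~\ref{sec:L1} we find the asymptotics of a single form factor, and in Section~\ref{sec:L2} we control their sum. The main theorems are stated and proved in Section~\ref{sec:main}.

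\section{Uglov polynomials}\label{sec:U}

Fix $K\ge1$ and a positive rational number $\lambda=p/r$ in lowest terms. Put
\[
\beta=K\lambda+1,\qquad\gamma=\lambda/\beta,\qquad s=\beta r=Kp+r,\qquad\omega={\rm e}^{2\pi\ii/K}.
\]
Thus $K\gamma=1-1/\beta<1$ and $\gamma s=p$. Let $N=KM$ and $n=N-\kappa$, where $\kappa\in\{0,1\}$ is the number of particles removed from the ground state.

The particles have positions $z_j={\rm e}^{\ii\theta_j}$, $0<\theta_j<2\pi$, and spins in $\mathbb C^K$, with basis $|0\rangle,\dots,|K-1\rangle$. The Hamiltonian and the momentum are
\[
\cH_n=-\sum_{j=1}^n\frac{\partial^2}{\partial\theta_j^2}+\sum_{i<j}\frac{2\lambda(\lambda+\Pi_{ij})}{|z_i-z_j|^2},\qquad
\cP=-\ii\sum_{j=1}^n\frac{\partial}{\partial\theta_j}.
\]
They are the closures of their restrictions to the functions
\begin{equation}\label{eq:wave}
\Psi=|\Delta(z)|^\lambda\prod_{j=1}^nz_j^{-(M-1+\kappa\lambda)/2}\;\Phi(z),\qquad\Delta(z)=\prod_{i<j}(z_i-z_j).
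\end{equation}
Here $\Phi$ is a Laurent polynomial with values in $(\mathbb C^K)^{\otimes n}$, antisymmetric under simultaneous exchange of positions and spins.

The twist for $\kappa=1$ is the one produced by removing a particle. For integer $\lambda$, up to a sign depending on the order of the particles, these are the fermions ($\lambda$ even) or bosons ($\lambda$ odd) of \cite{KYA}, with periodic or antiperiodic boundary condition. For fractional $\lambda$ this is the anyonic convention of \cite{Ha}. It matters only for the hole propagator.

The ground state $\Psi_0$ of $N$ particles is given by the Slater determinant $\Phi_0$ of the orbitals $z^m|\alpha\rangle$ with $0\le m<M$. It is an ${\rm SU}(K)$ singlet. We normalize it and call its energy $E_0$.

For a vector $\Psi$ let $\sigma[\Psi]$ be its joint spectral measure for
\[
(u,v)=\big(\cP/M,\ (\cH_n-E_0)/M^2\big).
\]
Let $\psi_\alpha\Psi_0$ be the component of $\Psi_0$ in which the last particle is at $\theta=0$ with spin $\alpha$. Put $\rho_m=\sum_jz_j^m$ and $S_m^{\alpha\alpha'}=\sum_jz_j^mE_j^{\alpha\alpha'}$ for $\alpha\ne\alpha'$. We study the measures
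\[
\sigma^{\rm h}_M=\frac{\sigma[\psi_\alpha\Psi_0]}{\|\psi_\alpha\Psi_0\|^2},\qquad
\sigma^{\rm c}_M=\frac1{NM}\sum_{m\ge1}\sigma[\rho_m\Psi_0],\qquad
\sigma^{\rm s}_M=\frac1{M^2}\sum_{m\ge1}\sigma\big[S_m^{\alpha\alpha'}\Psi_0\big].
\]
The last two are the dynamical charge and spin structure factors at positive momentum; negative momenta follow by reflection. In case (s) we assume $K\ge2$. The first measure gives the hole propagator: on a ring of length $\pi M/k_F$,
\begin{equation}\label{eq:green}
\big\langle\psi_\alpha^\dagger(\mathsf x,\mathsf t)\psi_\alpha(0,0)\big\rangle=\frac{k_F}\pi\int{\rm e}^{\ii(2k_Fu\mathsf x-4k_F^2v\mathsf t)}\,\dd\sigma^{\rm h}_M(u,v).
\end{equation}

Following Uglov, identify $z^m|\alpha\rangle$ with $w^{Km+\alpha}$. Then $\Phi$ becomes $\Delta(w)f(w)$ with $f$ a symmetric Laurent polynomial, and $\Phi_0$ corresponds to a constant $f$. The scalar product becomes, up to a constant factor,
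\[
(f,f')_n=\int_{\mathbb T^n}f\,\overline{f'}\prod_{i<j}|w_i-w_j|^2\,\big|w_i^K-w_j^K\big|^{2\lambda},
\]
with respect to normalized Haar measure.

We use the following facts on Macdonald polynomials $P_\mu(w_1,\dots,w_n;q,t)$ \cite[Chapter~VI]{Mac}. Write $\arm,\leg$ for the arm and leg lengths of a cell $(i,j)\in\mu$, let $b(\mu)=\sum_i(i-1)\mu_i$, and put
\[
c_\mu=\prod_{(i,j)\in\mu}\big(1-q^\arm t^{\leg+1}\big),\quad c'_\mu=\prod_{(i,j)\in\mu}\big(1-q^{\arm+1}t^{\leg}\big),\quad(\xi)_\mu=\prod_{(i,j)\in\mu}\big(1-\xi q^{j-1}t^{1-i}\big).
\]
The $P_\mu$ are unitriangular in the Schur basis for the dominance order. They are orthogonal for the bilinear form
\[
\langle f,f'\rangle=\int_{\mathbb T^n}f(w)f'\big(w^{-1}\big)\prod_{i\ne j}\frac{(w_i/w_j;q)_\infty}{(tw_i/w_j;q)_\infty},
\]
where $(\xi;q)_\infty=\prod_{k\ge0}(1-\xi q^k)$. By \cite[VI.9, Example~1]{Mac},
\begin{equation}\label{eq:norm}
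\frac{\langle P_\mu,P_\mu\rangle}{\langle1,1\rangle}=\frac{c'_\mu}{c_\mu}\frac{(t^n)_\mu}{(qt^{n-1})_\mu},\qquad
\langle1,1\rangle=n!\prod_{i=1}^n\frac{(t;q)_\infty(qt^{i-1};q)_\infty}{(q;q)_\infty(t^i;q)_\infty}.
\end{equation}
The Cauchy identity and the specialization formula \cite[VI, (4.13), (6.17)]{Mac} give
\begin{equation}\label{eq:binom}
\prod_{i=1}^n\frac{(\xi w_i;q)_\infty}{(w_i;q)_\infty}=\sum_\mu t^{b(\mu)}\frac{(\xi)_\mu}{c'_\mu}P_\mu(w).
\end{equation}
The tableau formula \cite[VI, (7.13$'$)]{Mac} shows that $P_\mu$ is holomorphic in $|q|,|t|<1$. So these identities hold for complex $q,t$ in that range with $t\neq0$.

From now on
\[
q=\omega{\rm e}^{-\varepsilon},\qquad t=\omega{\rm e}^{-\beta\varepsilon},\qquad Q=q^K,\qquad\varepsilon\downarrow0,
\]
so that $t=qQ^\lambda$. We have $(\xi;Q)_\infty/(Q^\lambda\xi;Q)_\infty\to(1-\xi)^\lambda$ uniformly on $|\xi|\le1$. Indeed, with $Q\xi$ in place of $\xi$ on the left this is \cite[Proposition~A.2]{Ko}, and the remaining factor $(1-\xi)/(1-Q^\lambda\xi)$ is bounded by $2$ and tends to $1$ uniformly away from $\xi=1$. Hence, uniformly on $|\xi|\le1$,
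\begin{equation}\label{eq:lim}
\frac{(\xi;q)_\infty}{(t\xi;q)_\infty}=(1-\xi)\prod_{c=1}^K\frac{(q^c\xi;Q)_\infty}{(q^cQ^\lambda\xi;Q)_\infty}\longrightarrow(1-\xi)\big(1-\xi^K\big)^\lambda .
\end{equation}

The next result is Uglov's \cite{U}. We include a proof in our conventions.

\begin{Proposition}\label{prop:U}
For every partition $\mu$ with at most $n$ parts the limit $U_\mu=\lim P_\mu$ exists. The $U_\mu$ are orthogonal for $(\,,)_n$, and $(U_\mu,U_\mu)_n=\lim\langle P_\mu,P_\mu\rangle$. The wave function corresponding to $U_\mu$ has momentum $\sum_ik_i$ and energy $\sum_ik_i^2$, where
\begin{equation}\label{eq:k}
k_i=\Big\lfloor\frac{\mu_i+n-i}K\Big\rfloor+\frac{\lambda(n+1-2i)}2-\frac{M-1+\kappa\lambda}2 .
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{eq:lim} the weight of $\langle\,,\rangle$ tends uniformly to that of $(\,,)_n$. The Schur coefficients of $P_\mu$ solve the linear system $\langle P_\mu,s_\nu\rangle=0$, $\nu<\mu$. Its matrix tends to a real positive definite Gram matrix. So $U_\mu$ exists and has real coefficients, and the statements on orthogonality and norms follow.

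Let $K_{ij}$ exchange the positions only; it equals $-\Pi_{ij}$ on $\Phi$. Put $D_j=z_j\partial/\partial z_j-(M-1+\kappa\lambda)/2$. Then $\cH_n$ acts on $\Phi$ as
\[
\sum_jD_j^2+\lambda\sum_{i<j}\Big(\frac{z_i+z_j}{z_i-z_j}(D_i-D_j)-\frac{2z_iz_j(1-K_{ij})}{(z_i-z_j)^2}\Big)+\frac{\lambda^2}4\sum_j(n+1-2j)^2,
\]
and this operator is symmetric \cite{BGHP,U}. For $d=m-m'\ge0$ the bracket sends $z_i^mz_j^{m'}$ to
\[
d\,z_i^mz_j^{m'}+2\sum_{0<k<d}(d-k)z_i^{m-k}z_j^{m'+k}.
\]
In the second sum both new exponents of $w$ lie strictly between the old ones. Hence $\cH_n$ is triangular on the Schur basis, with diagonal entries $\sum_ik_i^2$.

Therefore $\big(\cH_n-\sum_ik_i^2\big)U_\mu$ lies in the span of the $U_\nu$ with $\nu<\mu$. By symmetry it is orthogonal to that span, so it vanishes. The same argument applies to $\cP$, which is diagonal on the Schur basis.
\end{proof}

\begin{Lemma}\label{lem:Z}
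We have
\[
Z_M:=\frac{(1,1)_N}{(1,1)_{N-1}}=\frac{N\,\Gamma(\beta M)}{\Gamma(1+\lambda)\Gamma(\beta M-\lambda)}\sim\frac{K(\beta M)^{1+\lambda}}{\beta\,\Gamma(1+\lambda)}\qquad(M\to\infty).
\]
\end{Lemma}

\begin{proof}
Since $t^N=Q^{\beta M}$, \eqref{eq:norm} shows that $Z_M$ is the limit of
\[
N\,\frac{(qQ^\lambda;q)_\infty}{(q;q)_\infty}\,\frac{(Q^{\beta M-\lambda};q)_\infty}{(Q^{\beta M};q)_\infty}.
\]
Split each product according to the exponent of $q$ modulo $K$. A residue $c\ne0$ contributes $(1-\omega^c)^{-\lambda}(1-\omega^c)^\lambda=1$ in the limit. The residue $0$ contributes $\Gamma_Q(\beta M)/(\Gamma_Q(1+\lambda)\Gamma_Q(\beta M-\lambda))$, and the $Q$-gamma function $\Gamma_Q$ tends to $\Gamma$.
\end{proof}

\section{Form factor formula}\label{sec:FF}

For integers $a,b,m$ put
\[
[a,b]=\begin{cases}|a+\beta b|/K,&K\mid a+b,\\1,&\text{otherwise},\end{cases}\qquad
\varphi(m)=\begin{cases}1,&K\mid m,\\|1-\omega^m|,&\text{otherwise}.\end{cases}
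\]
If $K\nmid a+b$, then $|1-q^at^b|\to\varphi(a+b)$. If $K\mid a+b$, then $|1-q^at^b|/(K\varepsilon)\to[a,b]$. Note that
\begin{equation}\label{eq:period}
[a,b]=[-a,-b]=[a+s,b-r].
\end{equation}

For a partition $\mu$ with at most $n$ parts define
\begin{equation}\label{eq:W}
W_\mu=\sideset{}{'}\prod_{(i,j)\in\mu}[j-1,1-\kappa-i]^2\prod_{(i,j)\in\mu}\frac1{[\arm+1,\leg][\arm,\leg+1]}\prod_{(i,j)\in\mu}\frac{[j-1,n+1-i]}{[j,n-i]}.
\end{equation}
When $\kappa=0$ we assume $\mu\ne\varnothing$, and the prime omits the cell $(1,1)$. The three cases to be considered are as follows.
\begin{itemize}
\item[(h)] $\kappa=1$, and the $K$-core of $\mu$ is a column $(1^c)$ with $0\le c<K$.
\item[(c)] $\kappa=0$, and the $K$-core of $\mu$ is empty.
\item[(s)] $\kappa=0$, and the $K$-core of $\mu$ is a hook $(a+1,1^l)$ with $0\le a,l<K$ and $K\mid a+l$.
\end{itemize}

\begin{Lemma}\label{lem:core}
The quantities
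\[
o(\mu)=\#\{(i,j)\in\mu:K\mid j-i-\kappa\}-\#\{(i,j)\in\mu:K\mid\arm+\leg+1\},\qquad
\phi(\mu)=\prod_{(i,j)\in\mu}\frac{\varphi(j-i-\kappa)}{\varphi(\arm+\leg+1)}
\]
depend only on the $K$-core of $\mu$.
\end{Lemma}

\begin{proof}
Let $\mathcal B=\{\mu_i+n-i\}$. The multiset of hook lengths is the union of the sets $\{1,\dots,m\}$, $m\in\mathcal B$, with the positive differences of elements of $\mathcal B$ removed. Removing a rim hook of length $K$ lowers one element of $\mathcal B$ by $K$ \cite[I.1, Examples~1 and~8]{Mac}.

This does not change the residues of the differences, up to sign, and $\varphi$ is even and $K$-periodic. So, up to sign, the hook lengths lose one complete system of residues. The contents $j-i$ also lose one complete system of residues.
\end{proof}

Let $\delta_\mu$ be the unit mass at the point $(u,v)$ belonging to $U_\mu$. In case (s) the following formula is essentially that of \cite{YSAK2}, apart from the description by cores and the evaluation of the root of unity factor. For $K=2$ see \cite{U,NK}.

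\begin{Theorem}\label{thm:finite}
Summing over the partitions of the indicated case, we have
\[
\sigma^{\rm h}_M=\frac1{Z_M}\sum_{\rm(h)}W_\mu\delta_\mu,\qquad
\sigma^{\rm c}_M=\frac1{NM}\sum_{\rm(c)}\frac{|\mu|^2}{K^2}W_\mu\delta_\mu,\qquad
\sigma^{\rm s}_M=\frac1{KM^2}\sum_{\rm(s)}W_\mu\delta_\mu .
\]
\end{Theorem}

\begin{proof}
We first identify the states. We have $\Delta(w_1,\dots,w_{N-1},1)=\Delta(w)\prod_i(w_i-1)$, and $|1-z|^\lambda$ is a constant multiple of $z^{-\lambda/2}(1-z)^\lambda$ for $0<\theta<2\pi$. Hence $\sum_\alpha\psi_\alpha\Psi_0$ corresponds to a multiple of
\[
f=\prod_{i=1}^{N-1}(1-w_i)\big(1-w_i^K\big)^\lambda .
\]
By rotation invariance, $(f,f)_{N-1}=(1,1)_N$. Next, $\rho_m$ is multiplication by the power sum $p_{Km}(w)$. Finally, multiplication by $p_{Km+1}(w)$ is the operator $\sum_{\alpha=0}^{K-2}S_m^{\alpha+1,\alpha}+S_{m+1}^{0,K-1}$.

In the first and the last of these sums, the $K$ resulting states have different $\mathfrak{gl}_K$-weights, so their spectral measures add. Since $\Psi_0$ is a singlet, these measures do not depend on the spin indices, and $S_0^{\alpha\alpha'}\Psi_0=0$. It therefore suffices to compute
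\begin{equation}\label{eq:coef}
|\text{coefficient of }U_\mu|^2\,\frac{(U_\mu,U_\mu)_n}{(1,1)_n}
\end{equation}
for the expansions of $f$ and of $p_k$, where $k\equiv0$ or $1$ modulo $K$.

In \eqref{eq:binom} take $\xi=1/t$ and replace $w$ by $tw$. By \eqref{eq:lim} the left-hand side tends to $f$. Differentiating \eqref{eq:binom} at $\xi=1$ instead gives
\[
p_k=(1-q^k)\sum_{|\mu|=k}t^{b(\mu)}\frac{(1)'_\mu}{c'_\mu}P_\mu,
\]
where the prime omits the cell $(1,1)$. By \eqref{eq:norm}, the quantity \eqref{eq:coef} is thus the limit of
\[
\bigg|\frac{(t^{-1})_\mu^2}{c_\mu c'_\mu}\frac{(t^n)_\mu}{(qt^{n-1})_\mu}\bigg|\quad(\kappa=1),\qquad
\bigg|\frac{(1-q^k)^2\big((1)'_\mu\big)^2}{c_\mu c'_\mu}\frac{(t^n)_\mu}{(qt^{n-1})_\mu}\bigg|\quad(\kappa=0).
\]
The factors of $(t^n)_\mu$ and $(qt^{n-1})_\mu$ at a given cell have the same total degree in $q,t$. So the limits are those of
\[
W_\mu\,\phi(\mu)^2(K\varepsilon)^{2o(\mu)}\quad(\kappa=1),\qquad
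W_\mu\,\phi(\mu)^2(K\varepsilon)^{2o(\mu)-2}\big|1-q^k\big|^2\quad(\kappa=0).
\]

By Lemma~\ref{lem:core}, $o(\mu)$ is the number of cells of the core with content congruent to $\kappa$. For $\kappa=1$ it vanishes exactly for the cores in (h). For these $\phi=1$, since the numbers $j-i-1$ are the negatives of the hook lengths.

Let $\kappa=0$ and $K\mid k$. Then $|1-q^k|\sim k\varepsilon$, so only the empty core survives, and it gives $(k/K)^2W_\mu$.

Let $\kappa=0$, $k\equiv1$ and $K\ge2$. The core is nonempty, so $o(\mu)\ge1$. Equality means that the core is a hook $(a+1,1^l)$ with $a,l<K$, and its size gives $a+l+1\equiv k$. This is case (s), and there $\phi=1/\varphi(a+l+1)=1/\varphi(k)$.
\end{proof}

\begin{Lemma}\label{lem:tight}
In case {\rm(h)} we have $\sum_\mu|\mu|W_\mu\le\frac12\beta NZ_M$.
\end{Lemma}

\begin{proof}
Let $f_\varrho(w)=f(\varrho w)$ with $0<\varrho<1$, and let $D=\sum_iw_i\partial/\partial w_i$. Since $\operatorname{Re}(-\xi/(1-\xi))\le\frac12$ for $|\xi|<1$, we have $\operatorname{Re}(Df_\varrho/f_\varrho)\le\beta n/2$ on the torus. Hence
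\[
\sum_\mu|\mu|\varrho^{2|\mu|}W_\mu=\frac{\operatorname{Re}\,(Df_\varrho,f_\varrho)_n}{(1,1)_n}\le\frac{\beta n}2\sum_\mu\varrho^{2|\mu|}W_\mu\le\frac{\beta n}2Z_M .
\]
Now let $\varrho\to1$.
\end{proof}

\section{Quasi-particles and quasi-holes}\label{sec:QP}

The factor $[j-1,1-\kappa-i]$ vanishes exactly when $(j-1,i-1+\kappa)$ is an integer multiple of $(s,r)$. Hence $W_\mu\ne0$ if and only if $(r+1-\kappa,s+1)\notin\mu$.

Put $\ell=Kp+\kappa$. Let $g$ be the number of indices $i$ with $\mu_i-i\ge\ell$, and let $h=g+\ell$. Then $\mu$ consists of a rectangle with $g$ rows and $h$ columns, rows of lengths $A_i=\mu_i-h$ $(i\le g)$ to its right, and columns of lengths $B_j=\mu'_j-g$ $(j\le h)$ below it. The condition $W_\mu\ne0$ says that the \emph{defect}
\[
\tau=r-\kappa-g=s-h
\]
is nonnegative. We consider only such $\mu$ from now on. Put
\[
X_i=A_i+g+1-i,\qquad Y_j=B_j+h+1-j,\qquad N'=N+Kp+1 .
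\]
The partitions with given $g$ and at most $n$ parts correspond bijectively to the integer sequences
\[
X_1>\dots>X_g>0,\qquad N'>Y_1>\dots>Y_h>0 .
\]

The set $\{\mu_i-i:i\ge1\}$ is obtained from $\mathbb Z_{<\ell}$ by adding the \emph{particles} $\ell-1+X_i$ and deleting the \emph{holes} $\ell-Y_j$. Their residues modulo $K$ are the \emph{colours} $c_i$ and $d_j$. The cell $(i,j)$ of the rectangle has hook length $X_i+Y_j-1$, which is divisible by $K$ exactly when $c_i=d_j$.

Define the \emph{charge} $\nu\in\mathbb Z^{\mathbb Z/K}$ by
\[
\nu_c=\#\{j:d_j=c\}-\#\{i:c_i=c\}.
\]
Write $\be_c$ for the unit vectors and $\one$ for their sum, and let $|\nu|^2=\sum_c\nu_c^2$.

\begin{Lemma}\label{lem:charge}
The three cases are characterized by
\[
{\rm(h)}\ \ \nu=p\one+\be_c,\qquad{\rm(c)}\ \ \nu=p\one,\qquad{\rm(s)}\ \ \nu=p\one+\be_{c-1}-\be_c,
\]
where $c\in\mathbb Z/K$ is arbitrary. The number $\chi=|\nu|^2+\lambda(r-\kappa)^2-\gamma s^2$ equals $1+\lambda$, $0$ and $2$ respectively.
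\end{Lemma}

\begin{proof}
Removing a rim hook of length $K$ lowers one element of $\{\mu_i-i\}$ by $K$. So $\nu$ depends only on the core, and it determines the core. The empty partition has holes $0,\dots,\ell-1$ and charge $p\one+\kappa\be_0$. A hook $(a+1,1^l)$ has the element $a$ in place of $-l-1$, which adds $\be_{-l-1}-\be_a$ to the charge. This gives the list. The values of $\chi$ follow from $\gamma s^2=Kp^2+pr$ and $\lambda r=p$.
\end{proof}

We use the scaled coordinates $x_i=X_i/(\beta N)$ and $y_j=Y_j/N'$, and put
\begin{equation}\label{eq:uv}
\begin{split}
u(x,y)&=\beta\sum_ix_i+\sum_jy_j-\frac{\kappa\beta}2,\\
v(x,y)&=\beta^2\sum_ix_i(1+x_i)+\beta\sum_jy_j(1-y_j)-\frac{\kappa\beta^2}4 .
\end{split}
\end{equation}

\begin{Lemma}\label{lem:uv}
The first coordinate of the atom $\delta_\mu$ is $|\mu|/N-\kappa\beta/2+O(1/M)$. For fixed $T$ and $|\mu|\le TN$, the atom lies at $(u(x,y),v(x,y))+O(1/M)$.
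\end{Lemma}

\begin{proof}
By \eqref{eq:k}, for $\kappa=1$ and $\mu=\varnothing$ the $k_i$ are those of the ground state with the largest one removed. That one equals $\beta M/2+O(1)$.

Adding the cell $(i,j)$ changes $k_i$ only if $K\mid j+n-i$. In that case it raises $k_i$ by $1$, to the value $\beta M/2+(j-\beta i)/K+O(1)$. The energy then increases by $\beta M+2(j-\beta i)/K+O(1)$. Every $K$th cell of each row $A_i$ and of each column $B_j$ is of this kind. There are boundedly many such rows and columns, and summing along them gives the lemma.
\end{proof}

\section{Limit of the form factor formula: Part 1}\label{sec:L1}

Here we determine the size of a single weight $W_\mu$. Let $\delta(\cdot,\cdot)$ be the Kronecker symbol. For given colours put
\[
I(x,y)=\prod_{i<i'}|x_i-x_{i'}|^{2\lambda+2\delta(c_i,c_{i'})}\prod_{j<j'}|y_j-y_{j'}|^{2\delta(d_j,d_{j'})-2\gamma}\prod_{i,j}(x_i+y_j)^{-2\delta(c_i,d_j)}.
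\]
When $\tau=0$, so that $g=r-\kappa$ and $h=s$, put
\begin{equation}\label{eq:F}
F(x,y)=I(x,y)\prod_{i=1}^{r-\kappa}\big(x_i(1+x_i)\big)^\lambda\prod_{j=1}^s\big(y_j(1-y_j)\big)^{-\gamma}.
\end{equation}
We regard $F$ as a function on the chamber
\[
\mathcal D=\{x_1>\dots>x_{r-\kappa}>0,\ \ 1>y_1>\dots>y_s>0\}.
\]
Define the constant
\begin{equation}\label{eq:C}
C=\frac{r^2\,\Gamma(1+\lambda)^r\,\Gamma(1-\gamma)^s}{\beta^{pr}\prod_{k=1}^s\Gamma(\lceil k/K\rceil-\gamma k)^2}\prod_{b=1}^{r-1}\frac{\Gamma(1+\lambda b+\lfloor b/K\rfloor)^2}{4\pi^2\beta^{1+2\lfloor b/K\rfloor}}.
\end{equation}
The symbol $\asymp$ means that the ratio of the two sides lies between positive constants depending only on $K$ and $\lambda$, for all large $M$.

\begin{Proposition}\label{prop:asym}
Let $\mu$ belong to one of the three cases and have defect $\tau\ge0$.
\begin{enumerate}
\item[{\rm(a)}] We have $W_\mu\asymp\cW_\mu$, where
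\[
\cW_\mu=I(X,Y)\prod_iX_i^{(2\tau+1)\lambda}(1+x_i)^\lambda\prod_jY_j^{-(2\tau+1)\gamma}(1-y_j)^{-\gamma}.
\]
In particular $W_\mu\asymp M^{\chi-g-s}F(x,y)$ if $\tau=0$.
\item[{\rm(b)}] If $\tau=0$ and $(x,y)$ stays in a compact subset of $\mathcal D$, then, uniformly as $M\to\infty$,
\[
W_\mu\sim\frac{C\,(\beta M)^\chi}{\beta\,\Gamma(1+\lambda)^\kappa}\,\frac{F(x,y)}{(\beta M)^gM^s}.
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
We write $\approx$ for a relation which holds as $\asymp$ in general and as $\sim$ in the situation of (b). Put
\[
G(a,b)=\Gamma\Big(\lambda b+\Big\lceil\frac{a+b}K\Big\rceil\Big),\qquad
G^*(a,b)=\beta^{\lceil(a+b)/K\rceil}\,\Gamma\Big(\Big\lceil\frac{a+b}K\Big\rceil-\gamma a\Big).
\]
If $a+\beta b>0$, the arguments of the gamma functions are positive, and
\begin{align*}
\Row(a,b;d)&:=\prod_{m=0}^{d-1}[a+m,b]=\frac{G(a+d,b)}{G(a,b)},\\
\Col(a,b;d)&:=\prod_{m=0}^{d-1}[a,b+m]=\frac{G^*(a,b+d)}{G^*(a,b)}.
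\end{align*}
All estimates below come from $\Gamma(m+a)/\Gamma(m+a')\sim m^{a-a'}$ as $m\to\infty$, with $a,a'$ in a finite set. We treat the first two products of \eqref{eq:W} on the three parts of $\mu$, and then the last product.

\emph{The rows $A_i$.} In row $i$, the cells with leg length $i'-i$ have arm lengths from $A_i-A_{i'}$ to $A_i-A_{i'+1}-1$, where $A_{g+1}=0$. Hence
\[
\prod[\arm+1,\leg][\arm,\leg+1]=\frac{\prod_i\Row(0,g+1-i;A_i)\Row(1,g-i;A_i)}{\prod_{i<i'}J(i'-i,A_i-A_{i'})},
\]
where
\[
J(k,d)=\frac{\Row(0,k+1;d)\Row(1,k;d)}{\Row(0,k;d)\Row(1,k-1;d)}.
\]
Put $\Lambda_k=G(0,k)G(1,k-1)$, $m=\lceil(d+k)/K\rceil$ and $m'=\lceil(d+k+1)/K\rceil$. Then
\[
J(k,d)=\frac{\Lambda_k}{\Lambda_{k+1}}\,\frac{\Gamma(m'+\lambda(k+1))\,\Gamma(m'+\lambda k)}{\Gamma(m+\lambda k)\,\Gamma(m+\lambda(k-1))}.
\]
For the pair $i<i'$ we have $d+k=X_i-X_{i'}$ and $m'-m=\delta(c_i,c_{i'})$. So this pair contributes
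\[
\approx\frac{\Lambda_{i'-i}}{\Lambda_{i'-i+1}}\Big(\frac{X_i-X_{i'}}K\Big)^{2\lambda+2\delta(c_i,c_{i'})}.
\]

Let $k=g+1-i$. By \eqref{eq:period}, the first product of \eqref{eq:W} over the row $A_i$ is $\Row(-\tau,\tau+k;A_i)^2$. We have
\[
\frac{\Row(-\tau,\tau+k;A_i)^2}{\Row(0,k;A_i)\Row(1,k-1;A_i)}\approx\frac{G(1,k-1)}{G(0,k)}\Big(\frac{X_i}K\Big)^{(2\tau+1)\lambda},
\]
because all the gamma functions depending on $A_i$ contain the same integer $\lceil X_i/K\rceil$. Since $\Lambda_1=\Gamma(1+\lambda)$, the constants found so far multiply to
\begin{equation}\label{eq:c1}
\prod_{k=1}^g\frac{\Lambda_1}{\Lambda_k}\frac{G(1,k-1)}{G(0,k)}=\prod_{k=1}^g\frac{\Gamma(1+\lambda)}{G(0,k)^2}.
\end{equation}

\emph{The columns $B_j$.} The same calculation applies with $\Col(b,a;d)$ in place of $\Row(a,b;d)$. Put $\Lambda^*_k=G^*(k,0)G^*(k-1,1)$, so that $\Lambda_1^*=\beta^2\Gamma(1-\gamma)$. The pair $j<j'$ contributes
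\[
\approx\frac{\Lambda^*_{j'-j}}{\Lambda^*_{j'-j+1}}\Big(\frac{\beta(Y_j-Y_{j'})}K\Big)^{2\delta(d_j,d_{j'})}\Big(\frac{Y_j-Y_{j'}}K\Big)^{-2\gamma}.
\]
With $k=h+1-j$, the column $B_j$ itself contributes, again by \eqref{eq:period},
\[
\frac{\Col(k+\tau,-\tau;B_j)^2}{\Col(k,0;B_j)\Col(k-1,1;B_j)}\approx\frac{G^*(k-1,1)}{G^*(k,0)}\Big(\frac{Y_j}K\Big)^{-(2\tau+1)\gamma}.
\]
If $\tau>0$, the gamma formula for the numerator may apply only after boundedly many initial factors have been split off. These factors are nonzero, apart from that of the omitted cell $(1,1)$ when $\kappa=g=0$, so the estimate $\asymp$ is unaffected. The constants multiply to
\begin{equation}\label{eq:c2}
\prod_{k=1}^h\frac{\beta^2\,\Gamma(1-\gamma)}{G^*(k,0)^2}.
\end{equation}

\emph{The rectangle.} The cell $(i,j)$ has $\arm=X_i+O(1)$ and $\leg=Y_j+O(1)$. Its hook factors contribute
\[
\approx\Big(\frac{X_i+\beta Y_j}K\Big)^{-2\delta(c_i,d_j)}.
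\]
The first product of \eqref{eq:W} over the rectangle is a nonzero constant, which we compute for $\tau=0$. Put $b=i-1+\kappa$. For $1\le b<r$ we have $\lambda b\notin\mathbb Z$, and the reflection formula gives
\[
\prod_{a=0}^{s-1}[a,-b]=\bigg|\frac{G(s,-b)}{G(0,-b)}\bigg|=G(0,r-b)\,\Gamma(1+\lambda b+\lfloor b/K\rfloor)\,\frac{|\sin\pi\lambda b|}\pi .
\]
The value $b=0$ occurs only for $\kappa=0$, and then $\prod_{a=1}^{s-1}[a,0]=G(0,r)$. Since $\prod_{b=1}^{r-1}|\sin\pi\lambda b|=r\,2^{1-r}$, the constant is
\begin{equation}\label{eq:c3}
\frac{r^2}{(2\pi)^{2r-2}}\prod_{k=1}^gG(0,k)^2\prod_{b=1}^{r-1}\Gamma(1+\lambda b+\lfloor b/K\rfloor)^2 .
\end{equation}

\emph{The factors containing $n$.} The rectangle contributes $\approx1$. The row $A_i$ contributes
\[
\frac{\Row(h,n+1-i;A_i)}{\Row(h+1,n-i;A_i)}\approx\Big(\frac{\lambda N+M+X_i/K}{\lambda N+M}\Big)^\lambda=(1+x_i)^\lambda .
\]
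Since $j+n-\mu'_j=N'-Y_j$, the column $B_j$ contributes
\[
\frac{\Col(j-1,n+1-\mu'_j;B_j)}{\Col(j,n-\mu'_j;B_j)}\approx\Big(\frac{N'}{N'-Y_j}\Big)^\gamma=(1-y_j)^{-\gamma}.
\]

Multiplying these estimates gives $W_\mu\asymp\cW_\mu$. Now let $\tau=0$, and substitute $X_i/K=\beta Mx_i$ and $Y_j/K\sim My_j$. The Kronecker symbols contribute the total exponent $|\nu|^2-g-s$. Hence
\[
W_\mu\approx C_1\,(\beta M)^{|\nu|^2-g-s+\lambda g^2}M^{-\gamma s^2}F(x,y)=C_1\,\beta^{ps-s}(\beta M)^\chi\frac{F(x,y)}{(\beta M)^gM^s},
\]
where $C_1$ is the product of \eqref{eq:c1}, \eqref{eq:c2} and \eqref{eq:c3}. Finally,
\[
\sum_{k=1}^s\lceil k/K\rceil=\frac{Kp(p+1)}2+pr+r+\sum_{b=1}^{r-1}\lfloor b/K\rfloor,
\]
and this gives $C_1\beta^{ps-s+1}\Gamma(1+\lambda)^\kappa=C$.
\end{proof}

\section{Limit of the form factor formula: Part 2}\label{sec:L2}

We now show that no mass accumulates at the boundary of $\mathcal D$. Put $\widetilde F=F$ in cases (h) and (s), and $\widetilde F=u(x,y)^2F$ in case (c). To a point of $\mathcal D$ we attach the configuration
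\begin{equation}\label{eq:conf}
-x_1<\dots<-x_{r-\kappa}<0<y_s<\dots<y_1<1
\end{equation}
on the real line. The distances between neighbouring points are called \emph{gaps}.

\begin{Lemma}\label{lem:int}
For every colouring with a charge as in Lemma~{\rm\ref{lem:charge}}, $\widetilde F$ is integrable on bounded subsets of $\mathcal D$.
\end{Lemma}

\begin{proof}
On a bounded set, $\widetilde F$ is comparable to a product of powers of distances between the points \eqref{eq:conf}. In case (c) we use here that $u$ is comparable to $x_1+y_1$. Each distance is comparable to the largest gap it contains.

Near a boundary point, take the gaps which vanish there as part of a coordinate system, and split the neighbourhood according to their order $\eta_1<\eta_2<\cdots$. In each part $\widetilde F$ is comparable to a monomial $\prod_k\eta_k^{a_k}$. This is integrable provided that $\sum_{k\le m}(a_k+1)>0$ for all $m$.

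The gaps $\eta_1,\dots,\eta_m$ join the points into clusters of consecutive points, and no cluster contains both $0$ and $1$. The sum $\sum_{k\le m}(a_k+1)$ is the sum of the \emph{degrees} of these clusters. Here the degree is the number of gaps in the cluster plus the sum of the exponents of all distances within it. We show that every cluster with at least two points has positive degree. This is clear if it consists of particles only.

Suppose it consists of $k\ge2$ holes, of which $k_c$ have colour $c$. Its degree is
\[
\sum_ck_c(k_c-1)-\gamma k(k-1)+k-1 .
\]
If $k\le K$, this is at least $(k-1)(1-\gamma k)>0$. If $k>K$, we use $\sum_ck_c^2\ge k^2/K$ and get the lower bound
\[
k^2(1/K-\gamma)+\gamma k-1>(K-1)(1-K\gamma)\ge0 .
\]

If the cluster consists of $k\ge1$ holes and the point $1$, its degree is $\sum_ck_c^2-\gamma k^2$, which is positive.

Finally, let it consist of the point $0$, of $g'$ particles and of $h'$ holes, with charge $\nu'$. Its degree for $F$ is
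\[
|\nu'|^2+\lambda g'^2-\gamma h'^2\ge\frac{(h'-g')^2}K+\lambda g'^2-\gamma h'^2=\frac{(h'-\beta g')^2}{K\beta}\ge0 .
\]
It vanishes only if $h'=\beta g'$ and every $\nu'_c$ equals $(h'-g')/K=\lambda g'$. Then $r$ divides $g'$, so $g'=r$, $h'=s$ and $\nu'=p\one$. This happens only in case (c), for the cluster containing all particles and holes. There the factor $u^2$ raises the degree to $2$.
\end{proof}

Let $\varpi_\mu$ be the coefficient of $\delta_\mu$ in Theorem~\ref{thm:finite}.

\begin{Lemma}\label{lem:bdry}
Fix $T>0$, and consider only partitions with $|\mu|\le TN$.
\begin{enumerate}
\item[{\rm(a)}] The sum of $\varpi_\mu$ over the $\mu$ which have $\tau=0$ and some gap less than $\eta$ tends to $0$ as $\eta\to0$, uniformly for large $M$.
\item[{\rm(b)}] The sum of $\varpi_\mu$ over the $\mu$ with $\tau>0$ tends to $0$ as $M\to\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
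(a) By Proposition~\ref{prop:asym}(a) and Lemmas~\ref{lem:Z} and~\ref{lem:charge}, we have $\varpi_\mu\asymp M^{-g-s}\widetilde F(x,y)$ in all three cases.

All gaps of $\mu$ are at least $1/(\beta N')$. So the cubes of side $1/(4\beta N')$ centred at the points $(x,y)$ are disjoint, and on each of them every gap changes by a factor of at most $2$. Hence $\varpi_\mu$ is at most a constant times the integral of $\widetilde F$ over its cube.

The sum in question is therefore bounded by a constant times the sum, over the colourings, of the integrals of $\widetilde F$ over the part of a fixed bounded set where some gap is less than $2\eta$. Now apply Lemma~\ref{lem:int}.

(b) Fix $\tau>0$. Replace $M$ by $M+\tau$, and add $K\tau$ to every $X_i$ and every $Y_j$. Then adjoin $\tau$ particles at $X=1,1+K,\dots,1+K(\tau-1)$ and $\tau$ holes at $Y=K,2K,\dots,K\tau$. All the new particles and holes have colour $\ell$ modulo $K$. We obtain an injection $\mu\mapsto\hat\mu$ into the partitions of defect $0$ with the same charge. It satisfies $|\mu|\le|\hat\mu|\le|\mu|+O(1)$, and it leaves the old differences $N'-Y_j$ unchanged.

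A new particle and a new hole together multiply $I$ by a quantity comparable to $\prod_iX_i^{2\lambda}\prod_jY_j^{-2\gamma}$, since their Kronecker symbols cancel. This accounts exactly for the dependence of $\cW_\mu$ on $\tau$, so $\cW_{\hat\mu}\asymp\cW_\mu$. Thus $\varpi_\mu$ is at most a constant times $\varpi_{\hat\mu}$. Every $\hat\mu$ has a gap of size $O(1/M)$, so (b) follows from (a).
\end{proof}

\section{Dynamical correlation functions}\label{sec:main}

Let $\nu$ be a charge with $\sum_c\nu_c=Kp+\kappa$. Define a measure $\mathfrak m_\nu$ on $\mathbb R^2$ by
\[
\int\vartheta\,\dd\mathfrak m_\nu=\sum_{(c_i),(d_j)}\int_{\mathcal D}\vartheta\big(u(x,y),v(x,y)\big)F(x,y)\,\dd x\,\dd y .
\]
The sum runs over all colourings of $r-\kappa$ particles and $s$ holes with charge $\nu$. The functions $u,v,F$ are given by \eqref{eq:uv} and \eqref{eq:F}. Since $F$ depends only on which colours coincide, $\mathfrak m_\nu$ is unchanged when the entries of $\nu$ are permuted.

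\begin{Theorem}\label{thm:main}
Let $K\ge1$, let $\lambda=p/r>0$ be rational, and let $C$ be the constant \eqref{eq:C}. As $M\to\infty$,
\[
\sigma^{\rm h}_M\to C\,\mathfrak m_{p\one+\be_0},\qquad
\sigma^{\rm c}_M\to\frac C{K\beta}\,u^2\,\mathfrak m_{p\one},\qquad
\sigma^{\rm s}_M\to\beta C\,\mathfrak m_{p\one+\be_0-\be_1}\quad(K\ge2).
\]
The last two limits hold against continuous functions of compact support. The first is a weak limit of probability measures. In particular, the hole propagator \eqref{eq:green} converges locally uniformly in $(\mathsf x,\mathsf t)$.
\end{Theorem}

\begin{proof}
Let $\vartheta$ be continuous with compact support. By Lemma~\ref{lem:uv}, only partitions with $|\mu|\le TN$ contribute to $\int\vartheta\,\dd\sigma_M$, for some fixed $T$. By Lemmas~\ref{lem:int} and~\ref{lem:bdry} it suffices to consider those with $\tau=0$ and with all gaps at least $\eta$, and afterwards to let $\eta\to0$.

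For a fixed colouring, each $X_i$ and each $Y_j$ runs through one residue class modulo $K$. So the points $(x,y)$ run through a translated lattice whose cells have volume $\sim(\beta M)^{-g}M^{-s}$. By Proposition~\ref{prop:asym}(b) and Lemma~\ref{lem:uv}, the sums in Theorem~\ref{thm:finite} are Riemann sums for the integrals defining $\mathfrak m_\nu$.

It remains to collect the constants. In cases (h) and (s) there are $K$ charges, and they contribute equally. In case (c) we have $|\mu|/K\sim Mu$. Using Lemmas~\ref{lem:Z} and~\ref{lem:charge}, we find in the three cases
\[
\frac K{Z_M}\,\frac{C(\beta M)^{1+\lambda}}{\beta\,\Gamma(1+\lambda)}\to C,\qquad
\frac{M^2u^2}{NM}\,\frac C\beta=\frac{Cu^2}{K\beta},\qquad
\frac K{KM^2}\,\frac{C(\beta M)^2}\beta=\beta C .
\]

In case (h), Lemma~\ref{lem:tight} shows that the partitions with $|\mu|>TN$ have total mass at most $\beta/(2T)$. By Lemma~\ref{lem:uv}, the atoms of the others lie in a bounded set depending only on $T$. So the measures $\sigma_M^{\rm h}$ are tight, and they converge weakly.
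\end{proof}

For integer $\lambda$ we have $r=1$ and $s=\beta=K\lambda+1$. Give the variables $y_1,\dots,y_{\lambda+1}$ the colour $0$, give each of the other $K-1$ colours to $\lambda$ of the remaining variables, and put
\[
F_0(y)=\prod_{j<j'}|y_j-y_{j'}|^{2\delta(d_j,d_{j'})-2\gamma}\prod_{j=1}^\beta\big(y_j(1-y_j)\big)^{-\gamma}.
\]

\begin{Corollary}\label{cor:KYA}
Let $\lambda$ be a positive integer. Then
\begin{equation}\label{eq:S}
\mathcal S:=\int_{[0,1]^\beta}F_0(y)\,\dd y=\frac{(\lambda+1)!\,(\lambda!)^{K-2}\,\beta^\lambda}{\Gamma(1-\gamma)^\beta}\prod_{k=1}^\beta\Gamma\big(\lceil k/K\rceil-\gamma k\big)^2 .
\end{equation}
Moreover, for continuous $\vartheta$ of compact support,
\begin{align}
\lim_{M\to\infty}\int\vartheta\,\dd\sigma^{\rm h}_M&=\frac1{\mathcal S}\int_{[0,1]^\beta}\vartheta(u,v)F_0(y)\,\dd y,\label{eq:KYAh}\\
\lim_{M\to\infty}\int\vartheta\,\dd\sigma^{\rm c}_M&=\frac1{\beta\mathcal S}\int_0^\infty\!\!\int_{[0,1]^\beta}\vartheta(u,v)\,\frac{u^2\,(x(1+x))^\lambda}{\prod_{j=1}^{\lambda+1}(x+y_j)^2}\,F_0(y)\,\dd y\,\dd x .\label{eq:KYAc}
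\end{align}
Here $u,v$ are given by \eqref{eq:uv}, with $\kappa=1$ in \eqref{eq:KYAh} and $\kappa=0$ in \eqref{eq:KYAc}.
\end{Corollary}

\begin{proof}
In case (h) there is no particle. The sum over the colourings of the ordered holes equals the integral over $[0,1]^\beta$ with one fixed colouring, divided by $(\lambda+1)!\,(\lambda!)^{K-1}$. The limit measure has mass $1$, so $C\mathcal S=(\lambda+1)!\,(\lambda!)^{K-1}$. This gives \eqref{eq:S} and \eqref{eq:KYAh}.

In case (c) there is one particle. It has $K$ possible colours, and $\lambda+1$ holes share its colour. This gives \eqref{eq:KYAc}.
\end{proof}

In terms of the velocities $1+2x$ and $1-2y_j$, measured in units of the Fermi velocity, \eqref{eq:KYAc} is the integral conjectured in \cite[Section~4]{KYA}. The integral $\mathcal S$ occurs there, unevaluated, in the normalization.

We turn to the chain. The equivalence used below was observed for $R=3$ by Arikawa, as reported in \cite{NK}. The lattice summation is the one used in \cite{Hal,HH}.

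\begin{Theorem}\label{thm:HS}
Formula \eqref{eq:HS} holds for every $R\ge2$ and $j\in\mathbb Z$, locally uniformly in $\mathsf t$.
\end{Theorem}

\begin{proof}
Take $K=R-1$, $\lambda=1$ and $L=RM$. Then $\beta=s=R$ and $\gamma=1/R$. Identify the sites with the $L$th roots of unity, and regard the spin value $\alpha'$ as an empty site.

A state with $n$ occupied sites is a function $\Psi(z_1,\dots,z_n)$ with values in $(\mathbb C^K)^{\otimes n}$. It is symmetric under simultaneous exchange of positions and spins, and it vanishes when two positions coincide. In this description the ground state is the Gutzwiller wave function \cite{HH,Kaw}, a multiple of $z_1\cdots z_N\Delta(z)\Phi_0(z)$.

Suppose that $\Psi$ is a polynomial with these properties, in which every variable has all its exponents between $1$ and $L-1$. We use
\[
\sum_{\zeta^L=1,\ \zeta\ne1}\frac{\zeta^m-1}{|1-\zeta|^2}=-\frac{m(L-m)}2,\qquad0\le m\le L .
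\]
Since $\Psi$ vanishes on the diagonals, the hops of a particle to the empty sites may be extended to all other sites, at the cost of adding $2\sum_{i<j}|z_i-z_j|^{-2}\Psi$. So, up to an additive constant independent of $n$, the operator $(L/2\pi)^2H$ acts on $\Psi$ as
\begin{equation}\label{eq:lattice}
\frac12\sum_{i=1}^n\Big(z_i\frac\partial{\partial z_i}-\frac L2\Big)^2-\frac{nL^2}8+\sum_{i<j}\frac{1+\Pi_{ij}}{|z_i-z_j|^2}.
\end{equation}
This is $\frac12\cH_n-nL^2/8$, conjugated by $\prod_iz_i^{L/2}$. For such polynomials the scalar product on the lattice is a constant multiple of the integral over the torus.

For both values of $\kappa$, the polynomial $z_1\cdots z_n\Delta(z)\Phi$ is the product of $\prod_iz_i^{L/2}$, the function \eqref{eq:wave}, and a locally constant phase. The condition on the exponents holds for $\Phi=\Phi_0$.

For $\kappa=1$, the partitions which contribute to $\sigma^{\rm h}_M$ have $\mu_1\le s=R$. The polynomial $\Delta(w)U_\mu$ then has degree at most $N+K-1$ in each $w_i$, so the corresponding $\Phi$ has degree at most $M$ in each $z_i$. Hence all exponents in $z_1\cdots z_n\Delta(z)\Phi$ lie between $1$ and $N-1+M=L-1$. By \eqref{eq:lattice}, these polynomials restrict to orthogonal eigenstates of the chain.

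The state $E_0^{\alpha'\alpha}\Omega$ is obtained from $\Omega$ by putting the last particle at $z=1$ with spin $\alpha$. Its squared norm is $1/R$. So its spectral measure is $1/R$ times the image of $\sigma^{\rm h}_M$ under the map which sends $(u,v)$ to the momentum and the excitation energy
\[
\frac{2\pi}L\Big(Mu-\frac L2\Big)=\frac{2\pi u}R-\pi,\qquad
\frac{2\pi^2}{L^2}\Big(M^2v+\frac{L^2}4\Big)=\frac{2\pi^2v}{R^2}+\frac{\pi^2}2 .
\]
By \eqref{eq:uv} these become $\frac{2\pi}R\sum_ky_k$ modulo $2\pi$ and $\frac{2\pi^2}R\sum_ky_k(1-y_k)$. The sign convention for the momentum is immaterial, by the symmetry $y_k\mapsto1-y_k$.

Now apply \eqref{eq:KYAh}, which holds for bounded continuous $\vartheta$ by weak convergence. Since $\prod_{k=1}^{R-1}\Gamma(k/R)^2=(2\pi)^{R-1}/R$, formula \eqref{eq:S} gives $\mathcal S=2(2\pi)^{R-1}\Gamma(1-1/R)^{-R}$. This yields \eqref{eq:HS}.
\end{proof}

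\begin{Remark}
In the variables $2y_k-1$, \eqref{eq:HS} is the formula of \cite{YSAK1}, except that the constant printed in the arXiv version of that paper is larger by a factor $2^R$. The constant in \eqref{eq:HS} is the one forced by $\mathcal G_L(0,0)=1/R$.
\end{Remark}

\begin{Remark}
Proposition~\ref{prop:U} and the proof of Theorem~\ref{thm:finite} are valid for all real $\lambda>0$. For irrational $\lambda$, however, the number of quasi-particles is unbounded, and we have not determined the limit. We have also not treated the particle propagator, which for $K=2$ is computed in \cite{NK2}.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BGHP} Bernard D., Gaudin M., Haldane F.D.M., Pasquier V., Yang--Baxter equation in long-range interacting systems, \emph{J.~Phys.~A} \textbf{26} (1993), 5219.

\bibitem{Ha} Ha Z.N.C., Fractional statistics in one dimension: view from an exactly solvable model, \emph{Nuclear Phys.~B} \textbf{435} (1995), 604.

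\bibitem{HH} Ha Z.N.C., Haldane F.D.M., Models with inverse-square exchange, \emph{Phys. Rev.~B} \textbf{46} (1992), 9359.

\bibitem{Hal} Haldane F.D.M., Exact Jastrow--Gutzwiller resonating-valence-bond ground state of the spin-$\frac12$ antiferromagnetic Heisenberg chain with $1/r^2$ exchange, \emph{Phys. Rev. Lett.} \textbf{60} (1988), 635.

\bibitem{HZ} Haldane F.D.M., Zirnbauer M.R., Exact calculation of the ground-state dynamical spin correlation function of a $S=1/2$ antiferromagnetic Heisenberg chain with free spinons, \emph{Phys. Rev. Lett.} \textbf{71} (1993), 4055.

\bibitem{Kato} Kato Y., Green function of the Sutherland model with ${\rm SU}(2)$ internal symmetry, arXiv:cond-mat/9702003.

\bibitem{KY} Kato Y., Yamamoto T., Jack polynomials with prescribed symmetry and hole propagator of spin Calogero--Sutherland model, \emph{J.~Phys.~A} \textbf{31} (1998), 9171, arXiv:cond-mat/9806095.

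\bibitem{KYA} Kato Y., Yamamoto T., Arikawa M., Elementary excitations and dynamical correlation functions of the Calogero--Sutherland model with internal symmetry, \emph{J.~Phys. Soc. Japan} \textbf{66} (1997), 1954, arXiv:cond-mat/9703073.

\bibitem{Kaw} Kawakami N., Asymptotic Bethe-ansatz solution of multicomponent quantum systems with $1/r^2$ long-range interaction, \emph{Phys. Rev.~B} \textbf{46} (1992), 1005.

\bibitem{Ko} Koornwinder T.H., Jacobi functions as limit cases of $q$-ultraspherical polynomials, \emph{J.~Math. Anal. Appl.} \textbf{148} (1990), 44.

\bibitem{LPS} Lesage F., Pasquier V., Serban D., Dynamical correlation functions in the Calogero--Sutherland model, \emph{Nuclear Phys.~B} \textbf{435} (1995), 585, arXiv:hep-th/9405008.

\bibitem{Mac} Macdonald I.G., \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{NK} Nakai R., Kato Y., Derivation of Green's function of spin Calogero--Sutherland model by Uglov's method, arXiv:0809.2673.

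\bibitem{NK2} Nakai R., Kato Y., Particle propagator of spin Calogero--Sutherland model, arXiv:0905.3932.

\bibitem{Sh} Shastry B.S., Exact solution of an $S=1/2$ Heisenberg antiferromagnetic chain with long-ranged interactions, \emph{Phys. Rev. Lett.} \textbf{60} (1988), 639.

\bibitem{SLA} Simons B.D., Lee P.A., Altshuler B.L., Exact description of spectral correlators by a quantum one-dimensional model with inverse-square interaction, \emph{Phys. Rev. Lett.} \textbf{70} (1993), 4122.

\bibitem{U} Uglov D., Yangian Gelfand--Zetlin bases, $\mathfrak{gl}_N$-Jack polynomials and computation of dynamical correlation functions in the spin Calogero--Sutherland model, \emph{Comm. Math. Phys.} \textbf{191} (1998), 663, arXiv:hep-th/9702020.

\bibitem{YA} Yamamoto T., Arikawa M., Dynamical correlation functions of the spin Calogero--Sutherland model, \emph{J.~Phys.~A} \textbf{32} (1999), 3341, arXiv:cond-mat/9908290.

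\bibitem{YSAK1} Yamamoto T., Saiga Y., Arikawa M., Kuramoto Y., Exact dynamical structure factor of the degenerate Haldane--Shastry model, \emph{Phys. Rev. Lett.} \textbf{84} (2000), 1308, arXiv:cond-mat/9912244.

\bibitem{YSAK2} Yamamoto T., Saiga Y., Arikawa M., Kuramoto Y., Exact dynamics of the ${\rm SU}(K)$ Haldane--Shastry model, \emph{J.~Phys. Soc. Japan} \textbf{69} (2000), 900, arXiv:cond-mat/9912272.

\end{thebibliography}

\end{document}
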